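\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\Lv}{\mathrm{Lv}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{The Liouville model in the $L^1$ phase: a short proof of the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofstetter and Zeitouni showed that, for $\beta\in(0,8\pi)$, the Liouville field on the
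two-dimensional torus is the sum of a Gaussian free field and a non-positive H\"older continuous
function. We give a short, self-contained proof. The coupling comes from Girsanov's theorem,
applied directly in the continuum. One use of H\"older's inequality, which brings in the martingale
with the critical parameter $8\pi$, then yields both the regularity of the difference and the
convergence of the lattice models.

The argument reaches the endpoint H\"older exponent and extends to the sinh-Gordon model in the
same range of $\beta$. We also recover the limit law of the maximum.
\end{abstract}

\section{Introduction}

\subsection{Model and main results}

Let $\Omega=\T^2$ be the unit torus, and fix $m\geq1$, $\beta\in(0,8\pi)$ and $\lambda>0$.
For $\epsilon=2^{-n}$, $n\geq 1$, let $\Omega_\epsilon=\Omega\cap\epsilon\Z^2$, and let
$\Delta^\epsilon f(x)=\epsilon^{-2}\sum_{y\sim x}(f(y)-f(x))$. We write $\nu^{\GFF_\epsilon}$ for
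the centred Gaussian measure on $\R^{\Omega_\epsilon}$ with covariance
$(-\Delta^\epsilon+m^2)^{-1}$, relative to the inner product $\epsilon^2\sum_x f(x)g(x)$.
The lattice Liouville measure is
\begin{equation}\label{eq:model}
\nu^{\Lv_\epsilon}(d\phi)\propto
\exp\Big[-\lambda\,\epsilon^2\sum_{x\in\Omega_\epsilon}\epsilon^{\beta/4\pi}e^{\sqrt\beta\phi_x}\Big]
\,\nu^{\GFF_\epsilon}(d\phi).
\end{equation}
As in \cite{HZ}, a lattice field $\phi$ is compared with continuum fields through the
trigonometric polynomial $I_\epsilon\phi$. Its Fourier coefficients are
$\epsilon^2\sum_x\phi_xe^{-ik\cdot x}$ for $k$ in
$\Omega_\epsilon^*=2\pi\Z^2\cap(-\pi/\epsilon,\pi/\epsilon]^2$, and zero otherwise.
The continuum Gaussian free field is the centred Gaussian field with covariance $(-\Delta+m^2)^{-1}$.

Regularity is measured by the parameter
\[
\eta=\frac{2\sqrt\beta}{\sqrt{2\pi}}-\frac{\beta}{4\pi}\in(0,2)
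\]
and the norm
\[
\|f\|_{(\eta)}=\|f\|_\infty+
\begin{cases}
\displaystyle\|\partial f\|_\infty+\sup_{x\neq y}\frac{|\partial f(x)-\partial f(y)|}{|x-y|^{1-\eta}},
&0<\eta<1,\\[3mm]
\displaystyle\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|\,(1-\log|x-y|)},&\eta=1,\\[3mm]
\displaystyle\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^{2-\eta}},&1<\eta<2.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\beta\in(0,8\pi)$ and $\lambda>0$. On one probability space there are fields
$\Phi^{\Lv_\epsilon}\sim\nu^{\Lv_\epsilon}$, a field $\Phi^{\Lv}$, a continuum Gaussian free field
$\Phi^{\GFF}$ and a positive random variable $K$ with the following properties.
For every $\kappa>0$, $I_\epsilon\Phi^{\Lv_\epsilon}\to\Phi^{\Lv}$ in $H^{-\kappa}(\Omega)$ in
probability as $\epsilon\to0$. The difference $\Phi^\Delta=\Phi^{\Lv}-\Phi^{\GFF}$ satisfies a.s.
\[
\Phi^\Delta\leq0,\qquad\|\Phi^\Delta\|_{(\eta)}\leq\lambda K.
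\]
The joint law of $(\Phi^{\GFF},K)$ does not depend on $\lambda$, and
$\P(K>R)\leq C_{\beta,m}R^{-\sqrt{8\pi/\beta}}$ for $R>0$.
\end{theorem}

\begin{remark}
The main theorem of Hofstetter and Zeitouni, \cite[Theorem 1.1]{HZ}, has the H\"older exponents
lowered by an arbitrary $\delta>0$, and a bound $\lambda M_{\beta,\delta}$ with
$M_{\beta,\delta}$ a.s.\ finite. Since $\Omega$ has diameter less than $1$, it follows from
Theorem~\ref{thm:main} with $M_{\beta,\delta}=C_\delta K$. The case $\delta=0$, with the logarithm
at $\eta=1$, is anticipated in a remark in \cite{HZ}, on the basis of a conjectured bound for a
Gaussian maximum.
\end{remark}

The proof of Theorem~\ref{thm:main} is given in Sections~\ref{sec:exp}--\ref{sec:proofs}, with
elementary heat kernel bounds in Appendix~\ref{app}. It uses only standard stochastic calculus and
Pinsker's inequality.

We add two further results, which play no role in that proof. The first is
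\cite[Theorem 1.2]{HZ}, which we derive from known facts about Gaussian extremes. Put
$m_\epsilon=(2\pi)^{-1/2}(2\log\frac1\epsilon-\frac34\log\log\frac1\epsilon)$.

\begin{theorem}\label{thm:max}
There are a random variable $Z^{\Lv}\in(0,\infty)$ and an independent standard Gumbel variable
$\xi$ such that $\max_{\Omega_\epsilon}\Phi^{\Lv_\epsilon}-m_\epsilon$ converges in law to
$(\xi+\log Z^{\Lv})/\sqrt{8\pi}$.
\end{theorem}

The second concerns the sinh-Gordon model, defined by \eqref{eq:model} with
$\cosh(\sqrt\beta\phi_x)$ in place of $e^{\sqrt\beta\phi_x}$.

\begin{theorem}\label{thm:sinh}
Let $\beta\in(0,8\pi)$ and $\lambda>0$. The lattice sinh-Gordon fields converge in the sense of
Theorem~\ref{thm:main}, and the limit can be coupled to the Gaussian free field so that the
difference has a.s.\ finite norm $\|\cdot\|_{(\eta)}$. The analogue of Theorem~\ref{thm:max}
also holds.
\end{theorem}

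\subsection{Literature and further directions}

Multiscale couplings to the Gaussian free field were developed for the sine-Gordon model in
\cite{BH} and for the $\mathcal P(\phi)_2$ models in \cite{BGH}. The exponential interaction
originates in \cite{HK}, and its stochastic quantisation for $\beta<8\pi$ is carried out in
\cite{HKK}.

The only earlier proof of the coupling theorem known to us is that of \cite{HZ}. It solves the
stochastic differential equation of the Polchinski flow \cite{BB}. This requires a continuum
construction of the gradient of the renormalised potential, Hessian and Lipschitz bounds, a Picard
iteration, the identification of the law of the solution, and a stability argument in $\epsilon$.
Further inputs are the FKG inequality, a chaining estimate for the Gaussian maximum over all scales
and meshes, and the convergence theory of multiplicative chaos \cite{Kahane,Shamov}.
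The later work \cite{HofL2} uses the Bou\'e--Dupuis formula to obtain couplings with Sobolev bounds,
for both the Liouville and the sinh-Gordon model, when $\beta<4\pi$.

We keep from \cite{HZ} the heat kernel decomposition and the key observation that a drift of one
sign allows the interacting field to be bounded by the Gaussian one. The inequality in
Proposition~\ref{prop:drift} is the counterpart of their FKG lemma, and the splitting of the
integral in the proof of Lemma~\ref{lem:holder} is theirs. The proof is shortened in three ways.
\begin{enumerate}
\item We start from the interacting measure and recover the Brownian motion by Girsanov's theorem.
No equation is solved, so no continuity of the drift is needed, and the law is correct by
construction.
\item We estimate the exponential of the field only after smoothing. H\"older's inequality bounds
it by a positive martingale, and Doob's inequality then handles all scales at once.
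\item The same estimate bounds the entropy of the total mass of the chaos. This proves its
convergence in the whole $L^1$ phase in a few lines, uniformly in the mesh.
\end{enumerate}

The tools have their own history. The drift is that of F\"ollmer \cite{Follmer}, and its relation
to the Polchinski flow is explained in \cite{BBD}. Girsanov's theorem was used to construct a field
theory in \cite{BG}, and our parametrisation of the scales is that of \cite{Barashkov}. Bounding a
maximum by the critical additive martingale is a familiar device for branching random walks
\cite{Shi}. Cameron--Martin shifts are basic in the theory of chaos \cite{Shamov}, and quadratic
variations of chaos martingales are exploited in \cite{Lacoin}.

The construction in \cite{HZ} gives information beyond its Theorem~1.1 that we do not pursue,
notably strong uniqueness for the Polchinski equation and the convergence of the lattice difference
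fields. We do not claim that the exponent $2-\eta$ is optimal. At $\beta=8\pi$ our basic estimate
gives no decay, so the critical model needs a further idea.

\subsection{Notation}

The letter $C$ denotes deterministic constants that depend only on $\beta$ and $m$.
We write $\avg{f,g}$ and $\|f\|_r$ for the inner product and the $L^r$ norms on $\Omega$,
$\partial$ for the spatial gradient, and $\avg M$ for the quadratic variation of a martingale.
For $x\in\Omega$, let $x^\epsilon\in\Omega_\epsilon$ be defined by
$x\in x^\epsilon+(-\epsilon/2,\epsilon/2]^2$. The value $\epsilon=0$ stands for the continuum, with
$x^0=x$ and $\Omega_0^*=2\pi\Z^2$.

\section{Renormalised exponential: control and convergence}\label{sec:exp}

\subsection{Coupling of the Gaussian fields}

The eigenvalues of $-\Delta^\epsilon+m^2$ are
$\omega_\epsilon(k)=m^2+\epsilon^{-2}\sum_{i=1}^2(2-2\cos\epsilon k_i)$ for $k\in\Omega_\epsilon^*$,
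and we put $\omega_0(k)=m^2+|k|^2$. For $\epsilon\geq0$ and $t>0$, let $Q_t^\epsilon$ be the operator
on $L^2(\Omega)$ with the symmetric kernel
\[
q_t^\epsilon(x,y)=\frac1t\sum_{k\in\Omega_\epsilon^*}
e^{-\omega_\epsilon(k)/2t}\,e^{ik\cdot(x^\epsilon-y^\epsilon)}.
\]
This is $1/t$ times the massive heat kernel at time $1/(2t)$, so large $t$ corresponds to small
scales. Let $W$ be a cylindrical Brownian motion in $L^2(\Omega)$ under $\P$, with completed natural
filtration $(\cF_t)$, and set
\[
\Phi_t^\epsilon(x)=\int_0^t\avg{q_s^\epsilon(x,\cdot),dW_s},\qquad
\sigma_\epsilon^2(t)=\E\big[\Phi_t^\epsilon(x)^2\big]
=\sum_{k\in\Omega_\epsilon^*}\frac{e^{-\omega_\epsilon(k)/t}}{\omega_\epsilon(k)}.
\]
We have $\int_0^\infty t^{-2}e^{-\omega/t}dt=1/\omega$. Hence, for $\epsilon>0$, the field
$\Phi_\infty^\epsilon$ has law $\nu^{\GFF_\epsilon}$ on $\Omega_\epsilon$ and is constant on lattice
cells. The field $\Phi_t^0$ is smooth in $x$ and continuous in $t$ for $t<\infty$. It converges in
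$L^2(\P;H^{-\kappa})$ to a continuum Gaussian free field $\Phi^0_\infty$ as $t\to\infty$.

The following facts are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kernel}
For $\epsilon\geq0$, $t>0$, $x\in\Omega$ and $j\in\{0,1,2\}$,
\begin{gather}
0\leq q_t^\epsilon\leq C,\qquad
\int_\Omega q_t^\epsilon(x,y)\,dy\leq\frac{C}{1+t},\qquad
\sigma_\epsilon^2(t)\leq\frac1{4\pi}\log(1+t)+C,\label{eq:kernel}\\
\|\partial^jQ_t^0f\|_\infty\leq C(1+t)^{j/2-1}\|f\|_\infty.\label{eq:smoothing}
\end{gather}
As $\epsilon\to0$, we have $q_t^\epsilon\to q_t^0$ uniformly for each $t$, and
$w_\epsilon:=\epsilon^{\beta/4\pi}e^{\beta\sigma_\epsilon^2(\infty)/2}$ converges to some
$w_0\in(0,\infty)$.
\end{lemma}

\subsection{Control of the exponential along all scales}

Define
\[
\rho_t^\epsilon=e^{\sqrt\beta\,\Phi_t^\epsilon-\frac\beta2\sigma_\epsilon^2(t)},\qquad
M_t^\epsilon=\int_\Omega\rho_t^\epsilon\,dx,\qquad
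N_t^\epsilon=\int_\Omega e^{\sqrt{8\pi}\,\Phi_t^\epsilon-4\pi\sigma_\epsilon^2(t)}\,dx.
\]
The processes $\rho^\epsilon(x)$, $M^\epsilon$ and $N^\epsilon$ are positive continuous martingales
started at $1$. We also set
\[
p=\sqrt{8\pi/\beta}>1,\qquad\theta=(1-1/p)^2=1-\eta/2\in(0,1).
\]
The next lemma is the estimate on which everything rests.

\begin{lemma}\label{lem:key}
For all $\epsilon\geq0$ and $t>0$,
\[
\|Q_t^\epsilon\rho_t^\epsilon\|_\infty\leq C(1+t)^{-\theta}(N_t^\epsilon)^{1/p}.
\]
\end{lemma}

\begin{proof}
We drop $\epsilon$. Since $p\sqrt\beta=\sqrt{8\pi}$ and $p\beta/2=4\pi/p$, we have
$\int\rho_t^p\,dx=N_t\,e^{4\pi(1-1/p)\sigma^2(t)}$. By H\"older's inequality and \eqref{eq:kernel},
\[
(Q_t\rho_t)(x)^p\leq\Big(\int q_t(x,y)\,dy\Big)^{p-1}\int q_t(x,y)\rho_t(y)^p\,dy
\leq C(1+t)^{1-p}(1+t)^{1-1/p}N_t.
\]
The total exponent is $2-p-1/p=-p\theta$.
\end{proof}

\subsection{Convergence of the total mass}

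\begin{lemma}\label{lem:mass}
For every $\epsilon\geq0$, the martingale $M_t^\epsilon$ converges in $L^1(\P)$ to a limit
$M_\infty^\epsilon$. Moreover, $M_\infty^\epsilon\to M_\infty^0$ in $L^1(\P)$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
We first fix $\epsilon$ and drop it. By It\^o's formula and Fubini's theorem,
$dM_t=\sqrt\beta\avg{Q_t\rho_t,dW_t}$. Lemma~\ref{lem:key} and \eqref{eq:kernel} give
\[
\frac{d\avg M_t}{dt}=\beta\|Q_t\rho_t\|_2^2
\leq\beta\|Q_t\rho_t\|_\infty\|Q_t\rho_t\|_1\leq C(1+t)^{-1-\theta}N_t^{1/p}M_t.
\]
Apply It\^o's formula to $M\log M$. The local martingale term is a martingale, because by Jensen's
inequality all moments of $M_t$, $1/M_t$ and $N_t$ are locally bounded in $t$.
Since $\E[N_s^{1/p}]\leq1$, we obtain for $t<T<\infty$
\[
\E\Big[M_T\log\frac{M_T}{M_t}\Big]=\E[M_T\log M_T]-\E[M_t\log M_t]
=\frac12\,\E\int_t^T\frac{d\avg M_s}{M_s}\leq C(1+t)^{-\theta}.
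\]
The left side is the relative entropy of the probability measure $M_T\P$ with respect to $M_t\P$.
By Pinsker's inequality it is at least $\frac12(\E|M_T-M_t|)^2$. Thus the $L^1$ limit exists, and
\begin{equation}\label{eq:tail}
\sup_{\epsilon\geq0}\E|M_\infty^\epsilon-M_t^\epsilon|\leq C(1+t)^{-\theta/2}.
\end{equation}

Now fix $t<\infty$ and let $\epsilon\to0$. By Lemma~\ref{lem:kernel}, It\^o's isometry and bounded
convergence, $\Phi_t^\epsilon(x)\to\Phi_t^0(x)$ in $L^2(\P)$ for each $x$. So
$\rho_t^\epsilon(x)\to\rho_t^0(x)$ in probability. These variables are positive with mean $1$, so the
convergence holds in $L^1(\P)$ by Scheff\'e's lemma. Integrating over $x$ gives
$M_t^\epsilon\to M_t^0$ in $L^1(\P)$, and \eqref{eq:tail} completes the proof.
\end{proof}

For $\epsilon\geq0$ put $F^\epsilon=\exp(-\lambda w_\epsilon M_\infty^\epsilon)$. When $\epsilon>0$,
this is exactly the weight in \eqref{eq:model} evaluated at $\Phi_\infty^\epsilon$.
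Lemmas~\ref{lem:kernel} and~\ref{lem:mass} show that
\begin{equation}\label{eq:weights}
0<F^\epsilon\leq1,\qquad F^\epsilon\to F^0\ \text{ in }L^1(\P)\text{ as }\epsilon\to0.
\end{equation}

\section{Coupling to the Gaussian free field}\label{sec:coupling}

Let $\P^\epsilon=F^\epsilon\P/\E[F^\epsilon]$, a probability measure equivalent to $\P$.
For $\epsilon>0$, the field $\Phi_\infty^\epsilon$ has law $\nu^{\Lv_\epsilon}$ under $\P^\epsilon$.
The continuum Liouville field will be $\Phi_\infty^0$ under $\P^0$.
We now state three results and deduce Theorem~\ref{thm:main}. Their proofs are in
Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:drift}
There is a predictable process $u$ with values in $L^2(\Omega)$ such that
$B_t=W_t+\int_0^tu_s\,ds$ is a cylindrical Brownian motion under $\P^0$, and a.s., for almost every
$(t,x)$,
\[
0\leq u_t(x)\leq\lambda w_0\sqrt\beta\,(Q_t^0\rho_t^0)(x).
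\]
\end{proposition}

\begin{lemma}\label{lem:holder}
Let $u$ be a measurable function on $(0,\infty)\times\Omega$ with
$\|u_t\|_\infty\leq A(1+t)^{-\theta}$ for almost every $t$. Then $Y=\int_0^\infty Q_t^0u_t\,dt$
converges uniformly, and $\|Y\|_{(\eta)}\leq CA$.
\end{lemma}

\begin{proposition}\label{prop:lattice}
There are processes $W^{(\epsilon)}$, $\epsilon\geq0$, on one probability space, such that
$W^{(\epsilon)}$ has the law of $W$ under $\P^\epsilon$ and, for every $\kappa>0$,
\[
I_\epsilon\Phi_\infty^\epsilon(W^{(\epsilon)})\to\Phi_\infty^0(W^{(0)})
\quad\text{in $H^{-\kappa}(\Omega)$ in probability.}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Phi^{\Lv_\epsilon}=\Phi_\infty^\epsilon(W^{(\epsilon)})$ and
$\Phi^{\Lv}=\Phi_\infty^0(W^{(0)})$. We construct $\Phi^{\GFF}$ and $K$ as functions of $W^{(0)}$, so
we may work with $W$ under $\P^0$.

Let $\bar\Phi_t$, $\bar\rho_t$ and $\bar N_t$ be defined like $\Phi_t^0$, $\rho_t^0$ and $N_t^0$, but
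from the Brownian motion $B$ of Proposition~\ref{prop:drift}. Then $\Phi^{\GFF}:=\bar\Phi_\infty$ is
a Gaussian free field. Doob's inequality shows that $\bar N_*=\sup_t\bar N_t$ satisfies
$\P^0(\bar N_*>R)\leq1/R$. Since $u\geq0$ and $q^0\geq0$,
\begin{equation}\label{eq:decomp}
\Phi_t^0=\bar\Phi_t-\int_0^tQ_s^0u_s\,ds\leq\bar\Phi_t.
\end{equation}
Hence $\rho_t^0\leq\bar\rho_t$. Proposition~\ref{prop:drift} and Lemma~\ref{lem:key}, applied to
$\bar\rho$, now give for almost every $t$
\[
\|u_t\|_\infty\leq C\lambda\|Q_t^0\bar\rho_t\|_\infty\leq C\lambda\bar N_*^{1/p}(1+t)^{-\theta}.
\]
By Lemma~\ref{lem:holder} we may let $t\to\infty$ in the identity in \eqref{eq:decomp}. We get
$\Phi^\Delta=-\int_0^\infty Q_t^0u_t\,dt\leq0$ and $\|\Phi^\Delta\|_{(\eta)}\leq\lambda K$, where
$K=C\bar N_*^{1/p}$. This $K$ has the stated tail. Finally, $(\Phi^{\GFF},K)$ is a functional of $B$
that does not involve $\lambda$.
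\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Sign and size of the drift: Proof of Proposition~\ref{prop:drift}}

Here $\epsilon=0$, and we drop it. We use three classical facts.
\begin{itemize}
\item \emph{Clark--Ocone} (see \cite{MvN} for cylindrical Brownian motion). If $G$ lies in the
Malliavin--Sobolev space $\mathbb D^{1,2}$ and has derivative $\cD G$, then
$G=\E G+\int_0^\infty\avg{\E[\cD_tG\mid\cF_t],dW_t}$.
\item \emph{Cameron--Martin.} If a random variable $\xi$ and a field $\zeta$ are jointly centred
Gaussian, then $\E[e^{\xi-\frac12\E\xi^2}f(\zeta)]=\E[f(\zeta+\E[\xi\zeta])]$ for bounded
measurable $f$.
\item \emph{Girsanov} (\cite[Chapter VIII]{RY}, applied to the coordinates of $W$). If $F>0$ is
bounded and $F_t:=\E[F\mid\cF_t]=\E F-\int_0^t\avg{a_s,dW_s}$, then $W_t+\int_0^ta_s/F_s\,ds$ is a
cylindrical Brownian motion under $F\P/\E F$.
\end{itemize}

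\begin{proof}[Proof of Proposition~\ref{prop:drift}]
For $T<\infty$ let $G_T=e^{-\lambda w_0M_T}$. Each $\rho_T(x)$ is the exponential of a Wiener
integral, so $\cD_t\rho_T(x)=\sqrt\beta\rho_T(x)q_t(x,\cdot)\mathbf 1_{t\leq T}$. Integration over $x$
and the chain rule show that $G_T\in\mathbb D^{1,2}$. The Clark--Ocone formula gives
\begin{equation}\label{eq:clark}
G_T=\E G_T-\int_0^\infty\avg{a_t^T,dW_t},\qquad
a_t^T=\lambda w_0\sqrt\beta\;Q_t\,\E[G_T\rho_T\mid\cF_t]\,\mathbf 1_{t\leq T}.
\end{equation}

Fix $t\leq T$ and $x\in\Omega$. The field $\zeta=\Phi_T-\Phi_t$ is independent of $\cF_t$. Its
covariance is $c(x,y)=\int_t^T\avg{q_s(x,\cdot),q_s(y,\cdot)}\,ds\geq0$, and
\[
\rho_T(x)=\rho_t(x)\,e^{\sqrt\beta\zeta(x)-\frac\beta2c(x,x)}.
\]
By the Cameron--Martin formula, the last factor acts by shifting $\zeta$ by
$\sqrt\beta\,c(x,\cdot)$. This shift is non-negative, so it can only decrease $G_T$. Therefore
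\[
0\leq\E[G_T\rho_T(x)\mid\cF_t]\leq\rho_t(x)\,\E[G_T\mid\cF_t],
\]
and, as $q_t\geq0$,
\begin{equation}\label{eq:twosided}
0\leq a_t^T\leq\lambda w_0\sqrt\beta\,\E[G_T\mid\cF_t]\,Q_t\rho_t.
\end{equation}

Let $T\to\infty$. By Lemma~\ref{lem:mass} and boundedness, $G_T\to F$ in $L^2(\P)$. Hence
$\E[G_T\mid\cF_t]\to F_t$ in $L^2(\P)$, uniformly in $t$. By It\^o's isometry, $a^T$ converges in
$L^2(\P\otimes dt\otimes dx)$ to a predictable process $a$ with
$F_t=\E F-\int_0^t\avg{a_s,dW_s}$. Passing to the limit in \eqref{eq:twosided} along an almost
everywhere convergent subsequence, we get $0\leq a_t\leq\lambda w_0\sqrt\beta\,F_t\,Q_t\rho_t$.
Now take $u_t=a_t/F_t$ and apply Girsanov's theorem.
\end{proof}

\subsection{Estimates on the difference field: Proof of Lemma~\ref{lem:holder}}

\begin{proof}
By \eqref{eq:smoothing}, $\|\partial^iQ_t^0u_t\|_\infty\leq CA(1+t)^{i/2-1-\theta}$ for $i\leq2$.
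Let $j=1$ if $\eta<1$ and $j=0$ otherwise, and put $\tau=\theta-j/2\in(0,1/2]$.
For $i\leq j$ the bound is integrable in $t$. Thus the integral defining $Y$ converges in $C^j$, and
$\|Y\|_\infty+\|\partial^jY\|_\infty\leq CA$.

Let $r=|x-y|\in(0,1)$ and $s=1+t$. We use the bound with $i=j+1$ for $s\leq r^{-2}$ and the bound
with $i=j$ for $s>r^{-2}$. This gives
\[
|\partial^jY(x)-\partial^jY(y)|\leq
CA\Big(r\int_1^{r^{-2}}s^{-1/2-\tau}ds+\int_{r^{-2}}^\infty s^{-1-\tau}ds\Big).
\]
If $\eta\neq1$, then $\tau<1/2$ and the right side is at most $CAr^{2\tau}=CAr^{2-\eta-j}$.
If $\eta=1$, then $\tau=1/2$ and it is at most $CAr(1-\log r)$.
\end{proof}

\subsection{Convergence of the lattice fields: Proof of Proposition~\ref{prop:lattice}}

\begin{proof}
We begin with the Gaussian fields. For $k\in\Omega_\epsilon^*$, the $k$-th Fourier coefficient of
$I_\epsilon\Phi_\infty^\epsilon$ is the Wiener integral of the function
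$(t,y)\mapsto t^{-1}e^{-\omega_\epsilon(k)/2t}e^{-ik\cdot y^\epsilon}$. By dominated convergence it
tends in $L^2(\P)$ to the $k$-th coefficient of $\Phi_\infty^0$. Its variance is
$1/\omega_\epsilon(k)\leq C/(1+|k|^2)$, by \eqref{eq:symbol}. Since
$\sum_k(1+|k|^2)^{-1-\kappa}<\infty$, we obtain
$\E\|I_\epsilon\Phi_\infty^\epsilon-\Phi_\infty^0\|_{H^{-\kappa}}^2\to0$. As $\P^0$ has a bounded
density, the same holds under $\P^0$.

We now use rejection sampling. Let $W^1,W^2,\dots$ be copies of $W$ and let $U_1,U_2,\dots$ be
uniform on $[0,1]$, all independent. Put
\[
J_\epsilon=\min\{j:U_j\leq F^\epsilon(W^j)\},\qquad W^{(\epsilon)}=W^{J_\epsilon}.
\]
Then $W^{(\epsilon)}$ has the required law. If $J_\epsilon\neq J_0$, the two tests disagree at some
$j\leq J_0$. The event $\{J_0\geq j\}$ is independent of $(W^j,U_j)$, so by \eqref{eq:weights}
\[
\P(W^{(\epsilon)}\neq W^{(0)})\leq\sum_{j\geq1}\P(J_0\geq j)\,\E|F^\epsilon-F^0|
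=\frac{\E|F^\epsilon-F^0|}{\E F^0}\to0.
\]
Together with the first paragraph, applied to $W^{(0)}$, this proves the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The sinh-Gordon model: Proof of Theorem~\ref{thm:sinh}}

\begin{proof}
Define $\rho^{\epsilon,\pm}$, $M^{\epsilon,\pm}$ and $N^{\epsilon,\pm}$ from the fields
$\pm\Phi^\epsilon$. The weight is now
$F^\epsilon=\exp(-\frac12\lambda w_\epsilon(M_\infty^{\epsilon,+}+M_\infty^{\epsilon,-}))$.
Lemma~\ref{lem:mass} applies to both signs, so \eqref{eq:weights} holds. This is the only property
of the weights used in Proposition~\ref{prop:lattice} and in Section~\ref{sec:max}.

For the coupling, take $\epsilon=0$ and $G_T=\exp(-\frac12\lambda w_0(M_T^++M_T^-))$. Then
\eqref{eq:clark} holds with $\frac12(\rho_T^+-\rho_T^-)$ in place of $\rho_T$. Instead of the
Cameron--Martin shift we simply use $0<G_T\leq1$, which gives
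$|a_t^T|\leq C\lambda Q_t(\rho_t^++\rho_t^-)$. This bound passes to the limit $a$. By
Lemma~\ref{lem:key}, the drift $u_t=a_t/F_t$ satisfies
\[
\|u_t\|_\infty\leq A(1+t)^{-\theta},\qquad
A=C\lambda\,\frac{\sup_s(N_s^++N_s^-)^{1/p}}{\inf_sF_s}.
\]
The numerator is a.s.\ finite by Doob's inequality. The denominator is a.s.\ positive, because $F_s$
is a positive continuous martingale with the positive limit $F$. So $A<\infty$ a.s.\ under $\P$, and
hence under $\P^0$. Girsanov's theorem gives the identity in \eqref{eq:decomp}, and
Lemma~\ref{lem:holder} finishes the proof.
\end{proof}

\section{Convergence of the maximum}\label{sec:max}

This section needs only \eqref{eq:weights}, and not the coupling. Write $\chi=\sqrt{8\pi}$ and
$\Phi^\epsilon=\Phi^\epsilon_\infty$. Call $z\in\Omega_\epsilon$ a \emph{peak} of a field if it
maximises the field among the points within distance $\sqrt\epsilon$ of $z$. We use the following
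results on the Gaussian free field, that is, under $\P$.
\begin{itemize}
\item[(G1)] The variables $\max\Phi^\epsilon-m_\epsilon$ are tight.
\item[(G2)] The points $(z,\Phi^\epsilon(z)-m_\epsilon)$, where $z$ runs over the peaks of
$\Phi^\epsilon$, converge vaguely in law to a Poisson process on $\Omega\times\R$ with random
intensity $\mathcal Z(dz)\,e^{-\chi h}dh$. Here $0<\mathcal Z(\Omega)<\infty$ a.s.
\item[(G3)] Fix $R$ and let $\Gamma_\epsilon=\{z\in\Omega_\epsilon:\Phi^\epsilon(z)\geq m_\epsilon-R\}$.
The probability that $\epsilon r<|y-z|<1/r$ for some $y,z\in\Gamma_\epsilon$ tends to $0$ as first
$\epsilon\to0$ and then $r\to\infty$.
\end{itemize}
For Dirichlet boundary conditions these are due to \cite{BZ}, \cite{BL} and \cite{DZ},
respectively. For the massive field on the torus, (G1) is contained in \cite[Theorem 1.1]{BH} with
zero interaction. For (G2) and (G3) see \cite[Section 2.1]{HofExt}, and also \cite[Lemma 3.3]{DRZ}.

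Let $\Pi_\epsilon$ be the point process of the heights $\Phi^\epsilon(z)-m_\epsilon$ of the peaks,
viewed as a Radon measure on $(-\infty,\infty]$. Say that a point process $\Pi$ is of \emph{Gumbel
type} if, given some random $\zeta\in(0,\infty)$, it is Poisson with intensity
$\zeta\chi e^{-\chi h}dh$. By the law of large numbers, $\zeta$ then equals
$Z(\Pi):=\lim_{n\to\infty}e^{-\chi n}\Pi([-n,\infty])$ a.s. Consequently
\begin{equation}\label{eq:void}
\P\big(\Pi((x,\infty])=0\big)=\E\big[\exp(-Z(\Pi)e^{-\chi x})\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\psi$ be a bounded deterministic function on $(0,\infty)\times\Omega$ with bounded support,
and let $\cE_\psi=\exp(\int\avg{\psi_t,dW_t}-\frac12\int\|\psi_t\|_2^2\,dt)$. We first show that,
under $\cE_\psi\P$, the process $\Pi_\epsilon$ converges in law to a process of Gumbel type.

Under this measure $\Phi^\epsilon$ has the law that $\Phi^\epsilon+g^\epsilon$ has under $\P$, where
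$g^\epsilon=\int Q_t^\epsilon\psi_t\,dt$. By Lemma~\ref{lem:kernel}, $g^\epsilon$ converges uniformly
to the continuous function $g^0$. Fix $R$. By (G3), with probability tending to $1$, no two points
of $\Gamma_\epsilon$ have distance in $(\sqrt\epsilon,2\sqrt\epsilon]$. On this event, being within
distance $\sqrt\epsilon$ is an equivalence relation on $\Gamma_\epsilon$, and a.s.\ each class contains
exactly one peak $z$ of $\Phi^\epsilon$. Above the level $m_\epsilon-R+\|g^\epsilon\|_\infty$, the peaks
of $\Phi^\epsilon+g^\epsilon$ are exactly its maximisers over the classes. Its maximum over the class
of $z$ is $\Phi^\epsilon(z)+g^0(z)+o(1)$, uniformly in $z$. Since $R$ is arbitrary, (G1) and (G2) show
that the limit is the image of the process in (G2) under $(z,h)\mapsto h+g^0(z)$. This image is of
Gumbel type, with $\zeta=\chi^{-1}\int e^{\chi g^0}d\mathcal Z$.

Taking $\psi=0$, we see that the pairs $(W,\Pi_\epsilon)$ are tight under $\P$. Let $(W,\Pi)$ be a
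subsequential limit in law. The first marginal does not depend on $\epsilon$. Hence, along the
subsequence, $\E[G\,f(\Pi_\epsilon)]\to\E[G\,f(\Pi)]$ for every integrable $G=G(W)$ and every bounded
continuous $f$. It follows that, under $\cE_\psi\P$, the process $\Pi$ has the limit law found above.
Applying \eqref{eq:void} under this measure gives, for $G=\cE_\psi$ and along the full sequence,
\begin{equation}\label{eq:stable}
\lim_{\epsilon\to0}\E\big[G\,\mathbf 1\{\max\Phi^\epsilon-m_\epsilon\leq x\}\big]
=\E\big[G\exp(-Z(\Pi)e^{-\chi x})\big].
\end{equation}
The variables $\cE_\psi$ span a dense subspace of $L^2(\cF_\infty)$, so \eqref{eq:stable} holds for
$G=F^0$. By \eqref{eq:weights} we may replace $F^0$ by $F^\epsilon$ on the left. Dividing by
$\E F^0$, we find that $\P^\epsilon(\max\Phi^\epsilon-m_\epsilon\leq x)$ converges to
$\E[\exp(-Z^{\Lv}e^{-\chi x})]$, where $Z^{\Lv}$ has the law of $Z(\Pi)$ under the weight
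$F^0/\E F^0$. This is the distribution function of $(\xi+\log Z^{\Lv})/\chi$.
\end{proof}

\appendix
\section{Covariance estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $c=4/\pi^2$. On $[-\pi,\pi]$ we have $\max(cv^2,v^2-v^4/12)\leq2-2\cos v\leq v^2$. Hence, for
$k\in\Omega_\epsilon^*$,
\begin{equation}\label{eq:symbol}
m^2+c|k|^2\leq\omega_\epsilon(k)\leq\omega_0(k),\qquad
0\leq d_\epsilon(k):=\frac1{\omega_\epsilon(k)}-\frac1{\omega_0(k)}\leq\epsilon^2.
\end{equation}
Comparison of a sum with an integral gives
\begin{equation}\label{eq:gauss}
\sum_{k\in2\pi\Z^2}e^{-|k|^2/t}\leq\big(1+\sqrt{t/(4\pi)}\big)^2.
\end{equation}

\emph{The kernels.} The kernel $q_t^\epsilon$ is $t^{-1}e^{-m^2/2t}\leq C/(1+t)$ times a transition
density, of simple random walk if $\epsilon>0$ and of Brownian motion if $\epsilon=0$. This gives its
positivity and the bound on its integral. The bound $q_t^\epsilon\leq C$ follows from
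\eqref{eq:symbol} and \eqref{eq:gauss}. The uniform convergence follows from dominated convergence
in the sum over $k$. For $\epsilon=0$ the transition density is the periodisation of the planar heat
kernel at time $1/(2t)$, whose derivatives of order $j$ have $L^1(\R^2)$ norm at most $Ct^{j/2}$.
This gives \eqref{eq:smoothing}.

\emph{The variance.} By \eqref{eq:gauss},
$\frac{d}{dt}\sigma_0^2(t)\leq t^{-2}e^{-m^2/t}(1+\sqrt{t/(4\pi)})^2$. This is bounded for $t\leq1$,
and it is at most $(4\pi t)^{-1}+Ct^{-3/2}$ for $t\geq1$. So
$\sigma_0^2(t)\leq\frac1{4\pi}\log(1+t)+C$. For $\epsilon>0$ the set $\Omega_\epsilon^*$ has
$\epsilon^{-2}$ elements, so \eqref{eq:symbol} gives $\sigma_\epsilon^2(t)\leq1+\sigma_0^2(t/c)$.

\emph{The constant $w_0$.} We must show that
$\sigma_\epsilon^2(\infty)-\frac1{2\pi}\log\frac1\epsilon$ converges. Write
\[
\sigma_\epsilon^2(\infty)=\sum_{k\in\Omega_\epsilon^*}d_\epsilon(k)
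+\sum_{k\in\Omega_\epsilon^*}\frac1{\omega_0(k)}.
\]
The first sum is a Riemann sum, in the variable $v=\epsilon k\in(-\pi,\pi]^2$, of the functions
$\epsilon^{-2}d_\epsilon(v/\epsilon)$. These are bounded by $1$ and converge locally uniformly away
from $0$ to a continuous function. So the first sum converges.

In the second sum, replace each term by the average of $1/\omega_0$ over $k+(-2\pi,0]^2$. The errors
do not depend on $\epsilon$ and are $O((1+|k|)^{-3})$, so their sum converges. What remains is
\[
\frac1{4\pi^2}\int_{[-\pi/\epsilon,\pi/\epsilon]^2}\frac{dk}{m^2+|k|^2}.
\]
The inscribed disc contributes $\frac1{4\pi}\log(1+\pi^2/(m\epsilon)^2)$, which is
$\frac1{2\pi}\log\frac1\epsilon$ plus a convergent term. The contribution of the four corners
converges by scaling.
\end{proof}

\end{document}
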